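\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}[subsection]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\overline{M}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}

\begin{document}
\title{Effective Divisors on $\M_{0,0}(\PP^r,d)$ Below the Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{{\bf Introduction}}

All varieties in this paper are defined over $\CC$. Fix integers
$$r\geq 2, \ \ d\geq 3,$$
and let $\M=\M_{0,0}(\PP^r,d)$ be Kontsevich's space of unpointed, genus
$0$ stable maps of degree $d$ to $\PP^r$. It is an irreducible,
$\mathbb{Q}$-factorial, projective variety ([F-P]). Three kinds of divisor
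will be used:
\begin{enumerate}
\item[(i.)] $\HH$, the maps whose image meets a fixed linear space of
codimension $2$.
\item[(ii.)] $\TT$, the maps which are not transverse to a fixed hyperplane.
\item[(iii.)] $\Delta_i$, for $1\leq i\leq d/2$, the boundary divisor whose
general member has two components, of degrees $i$ and $d-i$.
\end{enumerate}
R. Pandharipande proved in [P] that $\HH$ and the $\Delta_i$ form a basis of
$\mathrm{Pic}(\M)\otimes\RR=N^1(\M)_\RR$, and that
\begin{equation}
\label{tan}
\TT=\frac{d-1}{d}\,\HH+\sum_i \frac{i(d-i)}{d}\,\Delta_i .
\end{equation}
Divisor classes will be written as $a\HH-\sum b_i\Delta_i$. Since the basis
does not depend on $r$, the closed cones of effective divisors $\Eff(r,d)$
lie in a single vector space once $d$ is fixed. For $0\leq\theta\leq 1$,
define a simplicial cone in this space by
$$\Lambda_d(\theta)=\Big\{\, a\HH-\sum_i b_i\Delta_i \ \Big| \ \ a\geq 0,\ \
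b_i\leq \theta\cdot\frac{i(d-i)}{d+1}\cdot a \ \ \text{for all } i\,\Big\}.$$

I. Coskun, J. Harris, and J. Starr showed in [C-H-S] that the cones
$\Eff(r,d)$ increase with $r$ and stabilize:
\begin{equation}
\label{chs}
\Eff(r,d)\subset\Lambda_d(1), \ \ \text{with equality if } r\geq d.
\end{equation}
The only extremal ray of $\Lambda_d(1)$ not spanned by a boundary divisor is
spanned by the divisor of linearly degenerate curves in $\PP^d$. This divisor
has no counterpart when $r<d$, and the determination of $\Eff(r,d)$ in that
range was left open. The published computations known to the author concern
$d\leq 4$. See [C-H-S] and [C-C], the survey [C-F-M], and, for Cox rings in
degree $4$, the recent paper [M].

The main result here solves the problem up to a factor $1+o(1)$ as soon as
$r$ is large compared with $\log d$.

\begin{pr}
\label{main}
Let
$$\eta=\sqrt{1-(4d)^{-1/(r-1)}}\ , \ \ \ \theta=\frac{1-\eta}{1+\eta}\ .$$
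Then
$$\Lambda_d(\theta)\ \subset\ \Eff(r,d)\ \subset\ \Lambda_d(1).$$
The number $\theta$ satisfies
$$\theta\geq 1-2\sqrt{\frac{\log (4d)}{r-1}} \ \ \ \text{and} \ \ \
\theta\geq \frac14\,(4d)^{-1/(r-1)}.$$
In particular, $\theta\rightarrow 1$ whenever $r/\log d\rightarrow\infty$.
\end{pr}

Thus the effective cone nearly reaches its stable shape, in all boundary
coefficients at once, in a dimension exponentially smaller than $d$. For
curves of degree $10^6$, one has $\theta>0.78$ at $r=10^3$ and $\theta>0.92$
at $r=10^4$.

The stable cone is never reached exactly before $r=d$. This follows from the
second result, which computes one facet of the effective cone for every pair
$(r,d)$.

\begin{pr}
\label{facet}
Let $2\leq r\leq d$, and let $e=\lceil d/r\rceil$. Every class in
$\Eff(r,d)$ satisfies
$$(d+e)\,b_1\leq (d-e)\,a.$$
Equality holds for an irreducible effective divisor with $a>0$, and the
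inequality defines a facet of $\Eff(r,d)$.
\end{pr}

\noindent
If $r<d$, then $e\geq 2$, and so $\Eff(r,d)\neq\Lambda_d(1)$. Since
$$\frac{d-e}{d+e}\leq\frac{r-1}{r+1},$$
the last assertion of Proposition \ref{main} cannot hold for any choice of
inner cones $\Lambda_d(\theta)$ if $r$ stays bounded while
$d\rightarrow\infty$.

For fixed $r\geq 3$, Proposition \ref{main} still gives effective divisors
with $b_{[d/2]}/a$ of order $d^{(r-2)/(r-1)}$. For $r=2$, the ratios it gives
are bounded. The third result shows that the ratios are unbounded for plane
curves as well.

\begin{pr}
\label{plane}
There are absolute constants $c,c'>0$ with the following property. If
$1\leq i\leq d/2$ and $y$ is a positive integer with
$$y\leq c\,\log\big(i^{5/2}/d\big)-c',$$
then $\HH-y\Delta_i$ is big on $\M_{0,0}(\PP^2,d)$.
\end{pr}

These results fall short of a list of generators for $\Eff(r,d)$. The cone is
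determined asymptotically when $r/\log d\rightarrow\infty$, and up to a
bounded factor when $r/\log d$ is bounded below. For fixed $r$, the true
order of growth of the largest ratio $b_{[d/2]}/a$ remains open.

Proposition \ref{main} is proven in section \ref{inner}. The divisors are
defined by conditions on a hyperplane section of the curve. They come from
auxiliary polynomials, found by counting dimensions as in Diophantine
approximation, and they contain $\TT$ with high multiplicity. Relation
(\ref{tan}) converts this multiplicity into boundary coefficients. In section
\ref{scrolls}, Proposition \ref{facet} is obtained from pencils on scrolls.
Section \ref{planes} contains the proof of Proposition \ref{plane}, which
rests on the asymptotics of the numbers of rational plane curves.

\section{Divisors From Hyperplane Sections}
\label{inner}
\setcounter{subsection}{-1}
\subsection{Summary}
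Let $n=r-1\geq 1$ and $w=1-\eta$. Then $0<w<1$ and
\begin{equation}
\label{w}
\big(w(2-w)\big)^n=(1-\eta^2)^n=\frac{1}{4d}.
\end{equation}
In section \ref{aux}, a form on $(\PP^n)^d$ is found whose order of vanishing
along each diagonal is at least $w$ times its degree. In section \ref{norm},
the form is used to show that $\HH-\frac{w}{2}\TT$ is effective.
Proposition \ref{main} is deduced in section \ref{concl}.

\subsection{Auxiliary Polynomials}
\label{aux}
Let $V_N=H^0(\PP^n,\OO(N))$. For $1\leq m\leq N$, let
$$U_{N,m}\subset V_N\otimes V_N$$
be the space of forms vanishing to order at least $m$ along the diagonal of
$\PP^n\times\PP^n$.

\begin{lm}
\label{pair}
The codimension of $U_{N,m}$ is at most
$\dim V_{2N-m+1}\cdot\dim V_{m-1}$.
\end{lm}
\begin{proof}
By Pieri's rule, the $GL_{n+1}$-module $V_N\otimes V_N$ is the sum of the
irreducible modules $S_{(2N-s,s)}$ for $0\leq s\leq N$. In coordinates $x$,
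$y$ on the two factors, a highest weight vector of $S_{(2N-s,s)}$ is
$$(x_0y_1-x_1y_0)^s\,(x_0y_0)^{N-s}.$$
It vanishes to order $s$ along the diagonal. Since $U_{N,m}$ is a submodule,
it contains every summand with $s\geq m$. By Pieri's rule again, the sum of
the remaining summands is isomorphic to $V_{2N-m+1}\otimes V_{m-1}$.
\end{proof}

The conditions coming from the $\binom d2$ diagonals of $(\PP^n)^d$ must be
imposed simultaneously. The next Lemma is, apart from the constant, a special
case of the local lemma for subspaces of A. Ambainis, J. Kempe, and
O. Sattath ([A-K-S]). This case has a short direct proof.

\begin{lm}
\label{local}
Let $V$ be a vector space of dimension $v>0$. Let $U\subset V\otimes V$ have
codimension $pv^2$, where $p\leq \frac{1}{4(d-1)}$. For $j<k$, let
$U_{jk}\subset V^{\otimes d}$ be the tensor product of $U$, placed in the
factors $j$ and $k$, with all the other factors. Then
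$$\bigcap_{j<k}U_{jk}\neq 0.$$
\end{lm}
\begin{proof}
For $0\leq l\leq d$, let $W_l\subset V^{\otimes l}$ be the corresponding
intersection for $l$ factors, and let $\kappa_l=\dim W_l/v^l$. Note
$\kappa_0=\kappa_1=1$. For $l\geq 2$, the space $W_l$ is the common kernel of
the $l-1$ maps
$$\phi_j: W_{l-1}\otimes V\longrightarrow
\big((V\otimes V)/U\big)\otimes V^{\otimes (l-2)}, \ \ \ 1\leq j\leq l-1,$$
where $\phi_j$ passes to the quotient in the factors $j$ and $l$.

Discarding the conditions which involve the factor $j$ gives an inclusion
$W_{l-1}\subset V\otimes W_{l-2}$, with $V$ in position $j$. Hence the image
of $\phi_j$ lies in $\big((V\otimes V)/U\big)\otimes W_{l-2}$. Therefore,
$$\kappa_l\ \geq\ \kappa_{l-1}-(l-1)\,p\,\kappa_{l-2}
\ \geq\ \kappa_{l-1}-\frac14\kappa_{l-2}.$$
If $\kappa_{l-1}\geq\kappa_{l-2}/2$, this gives
$\kappa_l\geq\kappa_{l-1}/2$. By induction, $\kappa_d>0$.
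\end{proof}

\begin{lm}
\label{form}
There are positive integers $N$, $m$ with $m\geq wN$, and a nonzero symmetric
tensor $G\in V_N^{\otimes d}$, such that $G(a_1,\ldots,a_d)$ vanishes to
order at least $m$ along every diagonal $\{a_j=a_k\}$ of $(\PP^n)^d$.
\end{lm}
\begin{proof}
Let $m=\lceil wN\rceil$. By (\ref{w}),
$$\lim_{N\rightarrow\infty}
\frac{\dim V_{2N-m+1}\cdot\dim V_{m-1}}{(\dim V_N)^2}
=(2-w)^n w^n=\frac1{4d}<\frac{1}{4(d-1)}.$$
For large $N$, Lemmas \ref{pair} and \ref{local} yield a nonzero element of
$V_N^{\otimes d}$ with the required vanishing. The product of its translates
under the symmetric group is nonzero and symmetric. Taking this product
multiplies both $N$ and $m$ by $d!$.
\end{proof}

\subsection{The Norm}
\label{norm}
Fix the hyperplane $X\cong\PP^n$ of $\PP^r$ given by the vanishing of the
coordinate with index $0$. Let $\TT$ be the tangency divisor of $X$.

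\begin{lm}
\label{eff}
The class $\HH-\frac w2\TT$ is represented by an effective $\RR$-divisor.
\end{lm}
\begin{proof}
Let $M^\circ\subset\M$ be the open set of maps which have no nontrivial
automorphisms and send no component of the domain into $X$. The maps with
automorphisms have codimension at least $2$ ([P], Lemma 2.1.1). The locus of
maps sending a component into $X$ contains no $\Delta_i$, and has codimension
$d+1$ away from the boundary. Hence $\M\setminus M^\circ$ has codimension at
least $2$, and it is enough to work on the nonsingular variety $M^\circ$.

Let $\mu$ be the universal map over $M^\circ$. The scheme
$\Gamma=\mu^{-1}(X)$ is finite and flat of degree $d$ over $M^\circ$. The
norm from $\Gamma$ to $M^\circ$ of a linear form on $X$ cuts out the divisor
$\HH$ of the corresponding linear space. So the norm of $\mu^*\OO(1)$ is
$\OO(\HH)$.

Let $N$, $m$, $G$ be as in Lemma \ref{form}. The norm is a homogeneous
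polynomial map of degree $d$ from $V_N$ to $H^0(M^\circ,\OO(N\HH))$. It can
therefore be written uniquely as $g\mapsto\lambda(g^{\otimes d})$, where
$\lambda$ is a linear map on the symmetric tensors of $V_N^{\otimes d}$.
Consider a map which meets $X$ transversally in points $a_1,\ldots,a_d$. If
$g\in V_N$ vanishes at none of them, then at this point of $M^\circ$,
\begin{equation}
\label{value}
\frac{\lambda(G)}{\lambda(g^{\otimes d})}
=\frac{G(a_1,\ldots,a_d)}{g(a_1)\cdots g(a_d)}.
\end{equation}
Indeed, (\ref{value}) is linear in $G$ and holds for $d^{th}$ tensor powers,
which span the symmetric tensors.

The section $\lambda(G)$ is not zero. To see this, choose distinct points
$a_j\in X$ with $G(a_1,\ldots,a_d)\neq 0$, and distinct numbers $z_j\in\CC$.
Let $f_0=\prod(z-z_j)$. By interpolation, there are polynomials
$f_1,\ldots,f_r$ of degree less than $d$ whose vector of values at $z_j$
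represents $a_j$. Then $[f_0,\ldots,f_r]$ is a degree $d$ morphism
$\PP^1\rightarrow\PP^r$ which meets $X$ transversally in $a_1,\ldots,a_d$.
It is birational onto its image, so it lies in $M^\circ$. By (\ref{value}),
$\lambda(G)$ does not vanish there.

No $\Delta_i$ lies in $\TT$. A general point of any component of $\TT$ is
therefore a map from $\PP^1$ for which $f_0$ has one double root and $d-2$
simple roots. Take a general disc transverse to $\TT$ at such a point, with
coordinate $t$. After the substitution $t=u^2$, the $d$ roots become
holomorphic functions of $u$. Their images $a_j(u)\in X$ may be numbered so
that $a_1(0)=a_2(0)$. Choose $g$ nonzero at all the $a_j(0)$. Since $G$ lies
in the $m^{th}$ power of the ideal of $\{a_1=a_2\}$, the function
(\ref{value}) is divisible by $u^m$. Hence $\lambda(G)$ vanishes to order at
least $m/2$ along $\TT$.

It follows that $N\HH-\frac m2\TT$ is effective. Since $m\geq wN$, the Lemma
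is proven.
\end{proof}

\subsection{The Inner Cone}
\label{concl}
Relation (\ref{tan}) gives
$$2d\,\Big(\HH-\frac w2\TT\Big)
=\big(2d-w(d-1)\big)\HH-w\sum_i i(d-i)\Delta_i.$$
This class and the $\Delta_i$ generate the cone $\Lambda_d(\theta')$, where
$$\theta'=\frac{w(d+1)}{2d-w(d-1)}\ \geq\ \frac{w}{2-w}
=\frac{1-\eta}{1+\eta}=\theta.$$
The inequality here is equivalent to $w\leq 1$. By Lemma \ref{eff},
$$\Lambda_d(\theta)\subset\Lambda_d(\theta')\subset\Eff(r,d).$$
The other inclusion of Proposition \ref{main} is (\ref{chs}). The first
estimate for $\theta$ follows from $\theta\geq 1-2\eta$ and
$\eta^2\leq\log(4d)/(r-1)$. The second follows from
$\theta=(1-\eta^2)/(1+\eta)^2$ and $\eta<1$. This completes the proof of
Proposition \ref{main}.

\section{An Exact Facet}
\label{scrolls}
\setcounter{subsection}{-1}
\subsection{Summary}
Throughout this section, $2\leq r\leq d$ and
$$e=\lceil d/r\rceil, \ \ \ s=re-d.$$
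Note $0\leq s<r$, and $s=0$ if $e=1$. Let $K$ be the kernel of
$\OO^{r+1}\rightarrow\OO(1)$ on $\PP^r$. A curve $R$ through the general
point of $\M$ is constructed in section \ref{pencil}. A divisor disjoint from
$R$ is constructed in section \ref{div}.

When $s=0$, the divisor is a component of the jumping locus of $K$. Such loci
were studied by Z. Ran in [R]. When $s>0$, it is a variant of the divisor
$D_{unb}$ which Coskun and Starr introduced for maps to Grassmannians in the
stable range ([C-S]).

\subsection{Pencils on Scrolls}
\label{pencil}
A general homomorphism
$$\OO(1-e)^{s}\oplus\OO(-e)^{r-s}\longrightarrow\OO^{r+1}$$
on $\PP^1$ is injective on every fiber, since the bundle of homomorphisms is
globally generated and the rank drops in codimension $2$. Its cokernel is
$\OO(d)$. Being balanced is an open condition on vector bundles over $\PP^1$.
Hence a general degree $d$ map $\mu:\PP^1\rightarrow\PP^r$ satisfies
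\begin{equation}
\label{split}
\mu^*K\cong\OO(1-e)^{s}\oplus\OO(-e)^{r-s}.
\end{equation}

Fix such a map $\mu$. Let $K'\subset\mu^*K$ be the sum of all the summands
except one copy of $\OO(-e)$, and let $E=\OO^{r+1}/K'$. Then $E$ is a
globally generated bundle of rank $2$, and there is an exact sequence
$$0\rightarrow\OO(-e)\rightarrow E\rightarrow\OO(d)\rightarrow 0.$$
Let $p:S\rightarrow\PP^1$ be the ruled surface of rank $1$ quotients of $E$.
Let $\nu:S\rightarrow\PP^r$ be the induced morphism. Denote by $\xi$ the
class of $\nu^*\OO(1)$ and by $\varphi$ the class of a fiber of $p$. Then
$$\xi^2=d-e, \ \ \ \xi\cdot\varphi=1.$$
The quotient $E\rightarrow\OO(d)$ determines a section $C\subset S$ of class
$\xi+e\varphi$, and $\nu|_C=\mu$.

The bundle $E(e)$ is a sum of line bundles of positive degree, so
$\xi+e\varphi$ is very ample. Since $C$ is nonsingular, a general pencil in
$|\xi+e\varphi|$ containing $C$ is a Lefschetz pencil. Every member of the
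linear series is the sum of a section and some fibers. A singular member of
the pencil has only one node, so it is the sum of a section and one fiber.
These have degrees $d-1$ and $1$ under $\nu$. The pencil is thus a family of
stable maps. Let $R\rightarrow\M$ be the induced morphism from its base.

\begin{lm}
\label{numbers}
The curve $R$ passes through $[\mu]$ and satisfies
$$R\cdot\HH=d-e, \ \ \ R\cdot\Delta_1=d+e, \ \ \
R\cdot\Delta_i=0 \ \ (i\geq 2).$$
\end{lm}
\begin{proof}
The total space of the pencil is the blow-up of $S$ at
$(\xi+e\varphi)^2=d+e$ points. It has topological Euler characteristic
$4+d+e$. Hence there are $d+e$ singular members. The total space is
nonsingular, so each of them contributes $1$ to $R\cdot\Delta_1$. No member
lies in another boundary divisor. Finally, $R\cdot\HH=\xi^2$.
\end{proof}

The support of a given effective divisor does not contain $[\mu]$ for general
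$\mu$. The divisor then has non-negative degree on $R$. By Lemma
\ref{numbers}, this is the inequality of Proposition \ref{facet}.

\subsection{A Divisor Disjoint From $R$}
\label{div}
Keep $\mu$ and $R$ fixed. Choose a general linear map
$\rho:\CC^{r+1}\rightarrow\CC^{s+1}$. The composition
\begin{equation}
\label{dir}
\OO(1-e)^s\subset\OO^{r+1}\stackrel{\rho}{\longrightarrow}\OO^{s+1}
\end{equation}
obtained from (\ref{split}) is injective on every fiber, again because the
rank drops in codimension $2$.

Consider stable maps $f:Y\rightarrow\PP^r$ where either $Y$ is irreducible,
or $Y$ has exactly two components, of degrees $d-1$ and $1$. Let $A$ be the
line bundle on $Y$ which has degree $0$ on the degree $1$ component (if there
is one) and total degree $e-1$. Then $\chi(f^*K\otimes A)=s$. Let
$\Omega\subset\M$ be the set of such maps which satisfy:
\begin{enumerate}
\item[(1.)] $H^1(Y,f^*K\otimes A)=0$.
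\item[(2.)] The composition
$H^0(Y,f^*K\otimes A)\otimes\OO_Y\rightarrow A^{r+1}
\stackrel{\rho}{\rightarrow}A^{s+1}$ is injective on every fiber.
\end{enumerate}
The set $\Omega$ is open. Indeed, the condition on the components of $Y$ is
open, and $A$ extends \'etale locally over the base of any family. Condition
(1) is open by semicontinuity. Where it holds, the spaces $H^0$ form a vector
bundle, so condition (2) is open as well.

\begin{lm}
\label{inside}
The image of $R$ lies in $\Omega$.
\end{lm}
\begin{proof}
There is an exact sequence of bundles on $S$,
$$0\rightarrow p^*K'\rightarrow\nu^*K\rightarrow J\rightarrow 0,$$
where $J=\ker(p^*E\rightarrow\nu^*\OO(1))$ has class $(d-e)\varphi-\xi$. On a
member $Y$ of the pencil, $A$ is the restriction of $p^*\OO(e-1)$. If $Y$ is
irreducible, $J\otimes A$ has degree $-1$. Otherwise, it has degree $0$ on
the section and $-1$ on the fiber. In both cases, $J\otimes A$ has no
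cohomology. Moreover,
$$p^*K'\otimes A\cong p^*\big(\OO^s\oplus\OO(-1)^{r-1-s}\big)|_Y.$$
Hence (1) holds. The homomorphism in (2) is the pull-back of (\ref{dir})
tensored with $A$, so (2) holds also.
\end{proof}

Let $P$ be the projective space of $(r+1)$-tuples of binary forms of degree
$d$. The tuples with a common zero have codimension $r\geq 2$ in $P$. A
general line $B\subset P$ therefore maps to $\M$ and misses the boundary.

\begin{lm}
\label{outside}
The image of $B$ does not lie in $\Omega$.
\end{lm}
\begin{proof}
Suppose it does. Let $f:\PP^1\times B\rightarrow\PP^r$ be the family of maps.
Push the sequence
$$0\rightarrow f^*K\otimes\OO(e-1,0)\rightarrow\OO(e-1,0)^{r+1}
\rightarrow\OO(d+e-1,1)\rightarrow 0$$
forward to $B$. By condition (1), the result is an exact sequence
$$0\rightarrow F\rightarrow\OO_B^{(r+1)e}\rightarrow\OO_B(1)^{d+e}
\rightarrow 0.$$
So $F$ is a bundle of rank $s$ and degree $-(d+e)$. This is impossible if
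$s=0$.

Let $s>0$, so that $e\geq 2$. By condition (2), $F'=\OO(1-e)\boxtimes F$ is a
sub-bundle of $\OO^{s+1}$ on $\PP^1\times B$. The quotient is a line bundle,
so Whitney's formula gives $c_2(F')=c_1(F')^2$. However,
$$c_2(F')=(s-1)(e-1)(d+e), \ \ \ c_1(F')^2=2s(e-1)(d+e).$$
These numbers are different.
\end{proof}

Since $B$ is general and $\Omega$ is dense, Lemma \ref{outside} shows that
the inverse image of $\M\setminus\Omega$ in $P$ has a component of
codimension $1$. The basepoint free tuples map onto the complement of the
boundary of $\M$, with fibers of dimension $3$. Hence $\M\setminus\Omega$
contains an irreducible divisor $D$ which meets, but does not contain, the
image of a general line $B$. Write $D=a\HH-\sum b_i\Delta_i$. Then
$$0<B\cdot D=a\,(B\cdot\HH)=2da,$$
so $a>0$. By Lemma \ref{inside}, $R\cdot D=0$. By Lemma \ref{numbers}, this
means $(d+e)b_1=(d-e)a$.

The classes $D,\Delta_2,\ldots,\Delta_{[d/2]}$ are effective and linearly
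independent, and they have degree $0$ on $R$. Since the Picard number of $\M$
is $[d/2]+1$, the face of $\Eff(r,d)$ cut out by $R$ is a facet. Proposition
\ref{facet} is proven.

\section{Plane Curves}
\label{planes}
\setcounter{subsection}{-1}
\subsection{Summary}
Let $r=2$, $1\leq i\leq d/2$, and $j=d-i$. Sections of multiples of $\HH$
which vanish to high order along $\Delta_i$ will be found by counting
conditions, as in the proof of Siu's criterion for bigness ([L], Theorem
2.2.15). The count succeeds because the degree of $\Delta_i$ with respect to
$\HH$ is very small when $i$ is large. The symbols $c_1,c_2,c_3$ denote
positive absolute constants in this section.

It is convenient to use the nonsingular moduli stacks. Their general points
have no automorphisms, so the intersection numbers below agree with those on
the coarse spaces. Let
$$Z=\M_{0,1}(\PP^2,i)\times_{\PP^2}\M_{0,1}(\PP^2,j).$$
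$Z$ is irreducible of dimension $m=3d-2$. Gluing defines a finite surjection
$\iota:Z\rightarrow\Delta_i$. Let $\psi_1$, $\psi_2$ be the cotangent classes
at the two markings, and let $\LL$ be the pull-back of $\OO(1)$ by the
evaluation map. The boundary has normal crossings, so
\begin{equation}
\label{normal}
\iota^*\Delta_i=-\psi_1-\psi_2+(\text{an effective divisor}).
\end{equation}
The effective divisor comes from the other branches of $\Delta_i$. See [F-P]
and [P] for the structure of the boundary. Define
$$\mathcal{A}=(\psi_1+2\LL)+(\psi_2+2\LL).$$
The pull-back of $\HH$ to $Z$ is again denoted by $\HH$.

\subsection{Positivity}
The class $\HH$ is nef, since the image of a given map misses a general point
of $\PP^2$.

\begin{lm}
\label{nef}
The class $\mathcal{A}$ is effective and nef on $Z$.
\end{lm}
\begin{proof}
The bundle $\Omega^1_{\PP^2}(2)$ is globally generated. A general section of
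it pulls back to nonzero sections of $\psi_1+2\LL$ and of $\psi_2+2\LL$.
Hence $\mathcal{A}$ is effective.

It remains to show that $\psi+2\LL$, taken at a marking, has non-negative
degree on every complete one parameter family of pointed, genus $0$ stable
maps. After a finite base change, the family can be cut along the nodes of
its general fiber. Keep the piece which carries the marking. The degrees of
$\psi$ and $\LL$ are unchanged, and the general fiber is now nonsingular. Let
$\delta$ be the degree of the maps in the new family. If $\delta=0$, then
$\psi$ is a non-negative combination of boundary divisors ([P], Lemma 2.2.1).
If $\delta\geq 1$, then by ([P], Lemma 2.2.2),
$$\psi+2\LL=\frac{1}{\delta^2}\HH+\Big(2-\frac2\delta\Big)\LL
+(\text{a non-negative combination of boundary divisors}).$$
In both cases, the degree is non-negative.
\end{proof}

\subsection{Intersection Numbers}
Let $N_\delta=\HH^{3\delta-1}$ be the number of rational plane curves of
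degree $\delta$ through $3\delta-1$ general points. Let
$$n_\delta=\frac{N_\delta}{(3\delta-1)!}>0.$$
There are constants $\alpha,\beta>0$ such that
\begin{equation}
\label{asym}
n_\delta\sim\alpha\,\beta^\delta\,\delta^{-7/2} \ \ \
\text{as } \delta\rightarrow\infty.
\end{equation}
This formula was found by P. Di Francesco and C. Itzykson ([D-I]). Its proof
was completed by G. Tian and D. Wei, following work of A. Zinger ([T-W],
Theorem 1.1; see also [Z]).

\begin{lm}
\label{small}
For all $1\leq i\leq d/2$,
$$(3d-1)\int_Z\HH^{m}\ \leq\ c_1\,d\,i^{-5/2}\,N_d.$$
\end{lm}
\begin{proof}
Forgetting the markings defines a map
$$q:Z\rightarrow\M_{0,0}(\PP^2,i)\times\M_{0,0}(\PP^2,j).$$
By B\'ezout's Theorem, $q$ is generically finite of degree $ij$. With
subscripts indicating the factor, $\HH=q^*(\HH_1+\HH_2)$. Therefore,
\begin{equation}
\label{degZ}
\int_Z\HH^m=ij\binom{m}{3i-1}N_iN_j=ij\cdot m!\cdot n_in_j.
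\end{equation}
The left side of the asserted inequality thus equals
$ij\,(n_in_j/n_d)\,N_d$. Since $j\geq d/2$, formula (\ref{asym}) bounds
$n_in_j/n_d$ by a constant multiple of $i^{-7/2}$.
\end{proof}

\begin{lm}
\label{ratio}
If $i\geq 3$, then $\ m\int_Z\HH^{m-1}\mathcal{A}\leq c_3\int_Z\HH^m$.
\end{lm}
\begin{proof}
For $\delta\geq 3$, let $\tau_\delta=\TT\cdot\HH^{3\delta-2}/N_\delta$ on
$\M_{0,0}(\PP^2,\delta)$. Relation (\ref{tan}) and Lemma \ref{small}, applied
in degree $\delta$, give
$$\tau_\delta\ \leq\ 1+\sum_{1\leq k\leq\delta/2}
k\cdot\frac{c_1\,\delta\,k^{-5/2}}{3\delta-1}\ \leq\ c_2.$$

The map $\pi:\M_{0,1}(\PP^2,\delta)\rightarrow\M_{0,0}(\PP^2,\delta)$ is the
universal curve, and $\psi$ is the class of its relative dualizing sheaf.
Hence
$$\pi_*1=0,\ \ \ \pi_*\LL=\delta,\ \ \ \pi_*\psi=-2,\ \ \
\pi_*\LL^2=\HH,\ \ \ \pi_*\big((\psi+\LL)\LL\big)=\TT.$$
The last equation is the Riemann-Hurwitz formula for the inverse image of a
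line. The class of $Z$ in the product of the two universal curves is the
pull-back $\LL_1^2+\LL_1\LL_2+\LL_2^2$ of the class of the diagonal of
$\PP^2\times\PP^2$. It follows that
$$q_*(\psi_1+2\LL)=j\,(\TT_1+\HH_1)+(2i-2)\,\HH_2.$$
Multiply by $(\HH_1+\HH_2)^{m-1}$ and compare with (\ref{degZ}):
$$\frac{m\int_Z\HH^{m-1}(\psi_1+2\LL)}{\int_Z\HH^m}
=\frac{j(3i-1)(\tau_i+1)+(2i-2)(3j-1)}{ij}\ \leq\ 3c_2+9.$$
The same bound holds for $\psi_2+2\LL$.
\end{proof}

\subsection{Counting Sections}
Let $i\geq 3$, and let $y$, $k$ be positive integers. Let $0\leq l<ky$. The
divisor $\Delta_i$ is reduced and $\iota$ is surjective. So a section of
$k\HH-l\Delta_i$ vanishes along $\Delta_i$ if its pull-back to $Z$ is zero.
By (\ref{normal}) and the effectivity of $\LL$ and $\mathcal{A}$, the
difference
$$k(\HH+y\mathcal{A})-\iota^*(k\HH-l\Delta_i)$$
is effective. Hence the passage from $l$ to $l+1$ imposes at most
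$h^0(Z,k(\HH+y\mathcal{A}))$ conditions. Summing over $l$ yields
$$h^0\big(k(\HH-y\Delta_i)\big)\ \geq\
h^0(k\HH)-ky\cdot h^0\big(Z,k(\HH+y\mathcal{A})\big).$$

Let $k$ be sufficiently divisible, so that these line bundles descend to the
coarse spaces. The classes $\HH$ and $\HH+y\mathcal{A}$ are nef. By
asymptotic Riemann-Roch, the right side equals
$$\frac{k^{m+1}}{(m+1)!}\Big(N_d-(3d-1)\,y\int_Z(\HH+y\mathcal{A})^m\Big)
+O(k^m).$$

Nef classes $D_1$, $D_2$ on an irreducible projective variety of dimension
$m$ satisfy the Khovanskii-Teissier inequality
$$(D_1^m)^{m-1}\,(D_2^m)\leq(D_1^{m-1}D_2)^m$$
([L], Theorem 1.6.1). Apply it on $Z$ to $D_1=\HH$ and
$D_2=\HH+y\mathcal{A}$. By (\ref{degZ}), $D_1^m>0$. Lemma \ref{ratio} then
gives
$$\int_Z(\HH+y\mathcal{A})^m\ \leq\ \Big(1+\frac{c_3y}{m}\Big)^m\int_Z\HH^m
\ \leq\ \exp(c_3y)\int_Z\HH^m.$$
By Lemma \ref{small}, $\HH-y\Delta_i$ is therefore big whenever
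$$c_1\,d\,i^{-5/2}\cdot y\exp(c_3y)<1.$$

Since $y<\exp(y)$, this condition holds if
$$y\leq c\,\log(i^{5/2}/d)-c',$$
where $c=1/(c_3+1)$ and $c'\geq c\log c_1$. If $c'$ is chosen large enough,
the existence of a positive integer $y$ satisfying this inequality also
forces $i\geq 3$. The proof of Proposition \ref{plane} is complete.

\end{document}
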